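\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem{question}
\declaretheorem[style=remark,numbered=no]{remark}
\declaretheorem[style=definition,numberwithin=section]{example}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\title[Hilbert Irreducibility along Orbits]{Hilbert Irreducibility along Orbits of\\ Automorphisms over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

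\begin{document}

\begin{abstract}
Let $\phi$ be an automorphism of a smooth quasiprojective variety of dimension at least two over a function field of characteristic zero, and assume that its first dynamical degree is larger than its second. We prove that a Zariski dense orbit of unbounded height lifts infinitely often to rational points of a finite cover only when an iterate of $\phi$ lifts birationally to that cover. The times at which the orbit lifts then form finitely many arithmetic progressions, up to a finite set. For this class of maps, which includes H\'enon maps and positive entropy automorphisms of projective surfaces, this answers the function field case of a question of Cahn, Jones and Spear.

In particular, an orbit of unbounded height under a H\'enon map is a universal Hilbert set: every irreducible polynomial stays irreducible when specialized at all but finitely many of its points.
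\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hilbert's irreducibility theorem provides many rational points over which a given cover of affine space has irreducible fiber, but it says little about any sparse set of points fixed in advance. This paper concerns the case in which that set is a single orbit of an automorphism.

Two situations have been studied closely. The first is that of translations on algebraic groups. For tori it contains Pisot's $d$th root conjecture on linear recurrences, proved by Zannier~\cite{zannierpisot}. Irreducibility along a suitable coset of a dense subgroup is known for tori~\cite{zannierhilbert} and for abelian varieties~\cite{cdjlz}; see~\cite{javanpeykar} for abelian varieties over function fields. Results allowing only finitely many exceptions are scarcer. Corvaja and Zannier obtained them for certain power sums~\cite{czuniversal}, and proved related results for covers of the two-dimensional torus over function fields~\cite{czvojta}.

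The second situation is that of rational maps of $\P^1$. Cahn, Jones and Spear~\cite{cjs} formulated an arithmetic dynamical Mordell--Lang conjecture for such maps, and it was proved by Hyde--Zieve (as reported in~\cite{cjs}) and by Pakovich~\cite{pakovich}. In dimension one, Faltings' theorem controls the rational points on covers. In higher dimension its role would be played by the Bombieri--Lang conjecture.

Over function fields, we prove an unconditional theorem for a class of maps in every dimension, with no group structure assumed. Section~\ref{examples} explains the mechanism for H\'enon maps and gives examples. Section~\ref{heights} shows that the height of an algebraic function along the orbit is governed by the degrees of its pullbacks. In Section~\ref{jets} we apply this to the orbit together with its derivative, and Section~\ref{covers} deduces the results on covers. Section~\ref{galois} treats Galois groups.

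\medskip

Here are the statements. Fix an algebraically closed field $\kk$ of characteristic zero and a smooth projective curve $C$ over $\kk$, and put $F=\kk(C)$. The height of a point of $\P^r(F)$ is
\[
h(a_0:\dots:a_r)=-\sum_{v\in C}\min_i v(a_i),
\]
and $h(a)=h(1:a)$ for $a\in F$. The letter $K$ denotes either $F$ itself or a subfield of $F$ finitely generated over $\Q$; heights are always computed in $F$. Varieties are quasiprojective and geometrically integral.

Given $\phi:U\to U$, a point $x\in U(K)$ and a morphism $\pi:Y\to U$, set
\[
A_\phi(x,Y)=\set{n\ge0:\phi^n(x)\in\pi(Y(K))}.
\]
We call a set of nonnegative integers \emph{semilinear} if it is the union of a finite set and finitely many arithmetic progressions. The following is raised in the introduction of~\cite{cjs}, for finitely generated fields of characteristic zero.

\begin{question}[Cahn--Jones--Spear]\label{cjsquestion}
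Let $\phi$ be an endomorphism of a quasiprojective variety $U$, and let $\pi:Y\to U$ be finite onto its image. Is $A_\phi(x,Y)$ semilinear?
\end{question}

The authors also suggest that, under suitable hypotheses, an infinite $A_\phi(x,Y)$ should force a functional relation between $\pi$ and an iterate of $\phi$. Some hypothesis is certainly needed, since the orbit of $0$ under $x\mapsto x+1$ lifts to $y^2=x$ over $\Q$ along the perfect squares. Ours is expressed through the dynamical degrees $\lambda_j(\phi)$, recalled in Section~\ref{heights}.

\begin{restatable}{theorem}{thmmain}\label{main}
Let $\phi$ be an automorphism of a smooth variety $U$ over $K$ with $\dim U\ge2$ and $\lambda_1(\phi)>\lambda_2(\phi)$. Let $x\in U(K)$ have Zariski dense forward orbit of unbounded height. Let $\pi:Y\to U$ be a morphism of finite type with finite generic fiber.
\begin{enumerate}
\item The set $A_\phi(x,Y)$ is semilinear.
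\item If $Y$ is integral and $A_\phi(x,Y)$ is infinite, then $Y$ is birational over $U$ to a finite \'etale cover $Y'$ of a $\phi$-invariant dense open subset of $U$, and an iterate of $\phi$ lifts to an automorphism of $Y'$.
\end{enumerate}
\end{restatable}

On a surface $\lambda_2(\phi)=1$, so the condition on degrees is simply $\lambda_1(\phi)>1$. Theorem~\ref{main} is a case of a more general result. Call $\phi$ \emph{primitive} if, over an algebraic closure of $F$, there is no equivariant dominant rational map from $U$ to a variety of dimension strictly between $0$ and $\dim U$. Put
\[
\alpha_\phi(x)=\limsup_{n\to\infty}\bigl(1+h(\phi^n(x))\bigr)^{1/n},
\qquad
\mu(\phi)=\max\set{1,\frac{\lambda_2(\phi)}{\lambda_1(\phi)}}.
\]

\begin{restatable}{theorem}{thmgeneral}\label{general}
Let $\phi$ be a primitive automorphism of a smooth variety $U$ over $K$ with $\dim U\ge2$. Suppose that $x\in U(K)$ has Zariski dense forward orbit and that $\alpha_\phi(x)>\mu(\phi)$. Then both conclusions of Theorem~\ref{main} hold.
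\end{restatable}

Applying this to all subcovers of a Galois cover controls the Galois groups of the fibers.

\begin{restatable}{theorem}{thmgalois}\label{galoisthm}
Let $(U,\phi,x)$ be as in Theorem~\ref{main} or Theorem~\ref{general}. Let $L/K(U)$ be a finite Galois extension with group $G$, and let $G^0\subseteq G$ be generated by the inertia groups over the prime divisors of $U$ that are not $\phi$-periodic. Then for all but finitely many $n$, the decomposition groups over $\phi^n(x)$ contain $G^0$.
\end{restatable}

\begin{restatable}{corollary}{coruniversal}\label{universal}
Let $(U,\phi,x)$ be as in Theorem~\ref{main} or Theorem~\ref{general}. Assume that $U=\A^d$, or more generally that $U$ is geometrically simply connected and has no $\phi$-periodic prime divisor. If $P\in K(U)[T]$ is irreducible, then $P(\phi^n(x),T)\in K[T]$ is irreducible, with the same Galois group as $P$, for all but finitely many $n$. For a H\'enon map of $\A^2$ this holds for every point whose forward orbit has unbounded height.
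\end{restatable}

These results answer Question~\ref{cjsquestion} only in part. The proof differentiates the orbit, so it says nothing over number fields. It also does not cover endomorphisms of $\P^d$ with $d\ge2$, which satisfy $\lambda_2=\lambda_1^2$.

The condition $\lambda_1^2>\lambda_2$, implicit in Theorem~\ref{general}, comes from the work of Boucksom--Favre--Jonsson~\cite{bfj} and Dang--Favre~\cite{dangfavre} on degree growth. Deriving recursive inequalities for degrees and heights from Siu's bigness criterion is a method of Xie~\cite{xie} and Matsuzawa--Xie~\cite{matsuzawaxie}. The nearest relative of our comparison result, Theorem~\ref{transfer}, is Matsuzawa's bound for greatest common divisors along orbits~\cite{matsuzawa}. Detecting ramification by differentiating a point is the starting point of~\cite{czvojta}, and Lesieutre and Litt~\cite{lesieutrelitt} applied dynamical Mordell--Lang to jets in order to control tangencies. Finally, K3 surfaces with an automorphism of positive entropy are known to have the potential Hilbert property over number fields; see the introduction of~\cite{kummer}. That statement concerns the set of all rational points, rather than a prescribed orbit.

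\section{Some examples}\label{examples}

We first describe the argument informally. Let $f(X_1,X_2)=(X_2,X_2^2+X_1)$ and $x=(1,t)\in\A^2(\C(t))$. Then $f^n(x)=(u_n,u_{n+1})$, where
\[
u_0=1,\qquad u_1=t,\qquad u_{n+2}=u_{n+1}^2+u_n.
\]
Let $Q\in\C[X_1,X_2]$ be nonconstant and squarefree. Corollary~\ref{universal} says that $a_n=Q(u_n,u_{n+1})$ is a square for only finitely many $n$.

If $a_n$ is a square, it has at most $\frac12\deg a_n$ distinct zeros, so its logarithmic derivative has unexpectedly small height. This logarithmic derivative is the value of a fixed rational function on the tangent bundle of $\A^2$, taken at the $n$th point of an orbit of the tangent map of $f$. On a general line there is no such drop, because $Q\circ f^k$ is squarefree. We show that heights along the orbit and degrees along a general line have the same asymptotic ratios, which gives a contradiction.

Two points need care. First, for a cover that is not Galois, a lift of the orbit might run mostly through unramified sheets, so the comparison must be made on the cover itself. Second, the orbit might satisfy an algebraic differential equation, and the branch divisor might be tangent to that equation. This is ruled out in Proposition~\ref{transverse}.

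\begin{example}
Theorem~\ref{main} applies in every dimension. Let
\[
\phi(X_1,\dots,X_d)=(X_2,\dots,X_d,P(X_d)+aX_1),
\]
with $a\ne0$ and $\deg P=m\ge2$. Then $\lambda_1(\phi)=m$. The degree of $\phi^{-n}$ is multiplied by at most $m$ every $d-1$ steps, so
\[
\lambda_2(\phi)=\lambda_{d-2}(\phi^{-1})\le\lambda_1(\phi^{-1})^{d-2}\le m^{(d-2)/(d-1)}<\lambda_1(\phi).
\]
\end{example}

\begin{example}
Let $U$ be a K3 surface of geometric Picard rank two, and let $\phi$ have positive entropy. No nonzero divisor class is periodic, so there are no periodic curves. Corollary~\ref{universal} therefore applies to every orbit of unbounded height.
\end{example}

Nontrivial progressions do occur.

\begin{example}
On $\mathbb G_m^2$ over $\C(t)$, take $\phi(X_1,X_2)=(X_1^2X_2,X_1X_2)$ and $x=(t^2,1+t)$. The first coordinate of $\phi^n(x)$ is $t^{2F_{2n+1}}(1+t)^{F_{2n}}$, where the $F_j$ are the Fibonacci numbers. It is a square exactly when $3\mid n$. Correspondingly, $\phi^3$ lifts to the cover $T^2=X_1$.
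\end{example}

The last two examples concern the hypotheses.

\begin{example}
If $\phi$, $x$ and a finite surjective $\pi$ are all defined over $\C$, then every point of the orbit lifts over $\C(t)$. So Theorem~\ref{main}(2) fails for orbits of bounded height.
\end{example}

\begin{example}
Primitivity cannot be dropped from Theorem~\ref{general}. Over $K=\Q(t)$, let $\phi$ be the product of the map $f$ above with $X_3\mapsto X_3+1$, and let $x=(1,t,0)$. Then $\alpha_\phi(x)=\lambda_1(\phi)=\lambda_2(\phi)=2$, and the orbit lifts to $T^2=X_3$ exactly when $n$ is a square.

The orbit is dense. Otherwise its closure would be an invariant surface. As $f$ is primitive, that surface would have an equation $X_3^s+c(X_1,X_2)X_3^{s-1}+\cdots=0$ with $s\ge1$. Then $c\circ f=c-s$, and $c$ would define an invariant fibration for $f$.
\end{example}

\section{Heights and degrees along an orbit}\label{heights}

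A sequence of points on a variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Any rational map is then defined at all but finitely many terms, and we ignore the others. We obtain generic sequences from the dynamical Mordell--Lang theorem of Bell, Ghioca and Tucker~\cite{bgt}: for an \'etale endomorphism of a variety in characteristic zero, the set of times at which an orbit visits a closed subset is semilinear.

\begin{lemma}\label{generic}
Let $\Phi$ be an automorphism of a smooth variety over $F$, and let $z$ be an $F$-point with infinite orbit. There is $N\ge1$ such that for each $0\le r<N$, the closure $Z_r$ of the sequence $(\Phi^{Nn+r}(z))_{n\ge0}$ is a $\Phi^N$-invariant variety in which that sequence is generic. If the orbit is dense, one can take $N=1$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the forward orbit. The descending chain $\Phi^n(Z)$ stabilizes, so $\Phi(Z)=Z$. Choose $N$ so that $\Phi^N$ preserves each irreducible component of $Z$, and let $Z'$ be a component containing $z$. Then $Z_0\subseteq Z'$ and $Z=\bigcup_r\Phi^r(Z_0)$. Comparing dimensions gives $Z_0=Z'$. So each $Z_r$ is irreducible of positive dimension, and it is geometrically integral because its $F$-points are dense.

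A closed subset $T\subseteq Z_r$ containing infinitely many terms contains all the terms along an arithmetic progression. Finitely many translates of $T$ by powers of $\Phi^N$ then contain all but finitely many terms, so $T=Z_r$.
\end{proof}

For a rational map $\xi:V\dashrightarrow\P^r$ on an $F$-variety $V$, let $[\xi]$ be the pullback of the hyperplane class to a normal projective model of $V$ on which $\xi$ is a morphism. This class is nef. Intersection numbers and bigness are unchanged on passing to a higher model, so we do not specify the model. By the Segre embedding, a sum of two classes of this form is again of this form. For a rational function $g$ we write $[g]=[(1:g)]$. We use two standard facts.
\begin{enumerate}
\item[(H)] If a real combination $\sum c_i[\xi_i]$ is big and $(P_n)$ is a generic sequence in $V(F)$, then $\sum c_i\,h(\xi_i(P_n))$ is bounded below. Indeed, a big class is $\mathbb R$-linearly equivalent to an effective divisor, whose height is bounded below off its support.
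\item[(S)] If $B$ and $N$ are nef real classes on a projective variety of dimension $e$ and $N^e>0$, then $cN-B$ is big for all $c>e\,(B\cdot N^{e-1})/N^e$. This is Siu's criterion~\cite[Theorem 2.2.15]{lazarsfeld}.
\end{enumerate}
By (H), if $[\xi]$ is big then $h(\eta(P_n))=O(1+h(\xi(P_n)))$ for every $\eta$. In particular, the hypotheses on heights in our theorems do not depend on the projective embedding.

For the rest of this section, $W$ is an $F$-variety of dimension $e\ge2$, open in a normal projective variety $\overline W\subseteq\P^r$ with hyperplane class $H$. We fix an automorphism $\psi$ of $W$ and a point $z\in W(F)$ whose orbit $z_n=\psi^n(z)$ is generic. Put
\[
h_n=1+h(z_n),\qquad \deg_j(\psi^k)=\bigl((\psi^k)^*H\bigr)^j\cdot H^{e-j},\qquad \delta_k=\deg_1(\psi^k),
\]
where pullbacks are taken on a model as above. The dynamical degrees $\lambda_j=\lambda_j(\psi)=\lim_k\deg_j(\psi^k)^{1/k}$ exist for $0\le j\le e$. They are birational invariants, are at least $1$, and form a log-concave sequence. Moreover, $\delta_{k+1}=O(\delta_k)$. See~\cite{dang} for these facts.

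If $\psi$ covers a map $\chi$ through a dominant rational map $q$, the product formula~\cite{dinhnguyen,dang} states that
\begin{equation}\label{product}
\lambda_j(\psi)=\max_i\,\lambda_{j-i}(\chi)\,\lambda_i(\psi|q).
\end{equation}
Here $\lambda_i(\psi|q)\ge1$ is the growth rate of the $i$th degrees on the generic fiber, and $i$ ranges over the indices for which both factors are defined.

\begin{lemma}\label{basic}
The ratios $h_{n+1}/h_n$ and $h_n/h_{n+1}$ are bounded, and $\alpha_\psi(z)\le\lambda_1$.
\end{lemma}

\begin{proof}
The first claim follows from (H), since $H$ and $\psi^*H$ are big. By (S) there is $c\ge2$, independent of $m$, such that $c\delta_mH-(\psi^m)^*H$ is big. Thus $h_{n+m}\le c\delta_mh_n+O(1)$, and $\alpha_\psi(z)\le(c\delta_m)^{1/m}$ for every $m$.
\end{proof}

Now let $V\to W$ be a dominant, generically finite morphism of $F$-varieties. Let $M_k$ be the pullback of $(\psi^{-k})^*H$ to $V$. Then $M_0$ is big, and
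\[
M_0^j\cdot M_k^{e-j}=[F(V):F(W)]\,\deg_j(\psi^k).
\]
The next lemma removes the factor $e$ from Siu's criterion, at the cost of adding a multiple of $M_k$.

\begin{lemma}\label{siu}
Let $A=[\xi]$ and $B=[\eta]$ be classes on $V$, with $A$ big. Fix $\rho>\lambda_2/\lambda_1$ and $\epsilon>0$. For all large $k$, the class
\[
\left(\frac{B\cdot M_k^{e-1}}{A\cdot M_k^{e-1}}+\epsilon\right)\bigl(A+\rho^kM_k\bigr)-B
\]
is big.
\end{lemma}

\begin{proof}
Choose $c$ so that $cM_0-A$, $cM_0-B$ and $cA-M_0$ are big. Intersecting with nef classes shows that $A\cdot M_k^{e-1}\ge\delta_k/c$, and that
\[
B\cdot A^i\cdot M_k^{e-1-i}=O\bigl(\deg_{i+1}(\psi^k)\bigr).
\]
For $1\le i\le e-1$, log-concavity gives $\lambda_{i+1}\le\lambda_1(\lambda_2/\lambda_1)^i<\lambda_1\rho^i$. Hence $\deg_{i+1}(\psi^k)=o(\rho^{ik}\delta_k)$. With $N=A+\rho^kM_k$, the binomial theorem gives
\[
N^e\ge e\,\rho^{k(e-1)}\,A\cdot M_k^{e-1},\qquad
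B\cdot N^{e-1}=\rho^{k(e-1)}\bigl(B\cdot M_k^{e-1}+o(\delta_k)\bigr).
\]
Now apply (S).
\end{proof}

A first consequence is that heights which are sometimes large grow steadily.

\begin{lemma}\label{growth}
Let $\sigma\ge1$ satisfy $\lambda_2/\lambda_1<\sigma<\lambda_1$, and suppose that $\sigma^{-n}h_n$ is unbounded. Then $\alpha_\psi(z)>\sigma$, and there is a constant $c$ such that
\[
h_{n-k}\le c\,\sigma^{-k}h_n\qquad\text{for all }0\le k\le n.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $\lambda_1^m>4\sigma^m$. Apply Lemma~\ref{siu} with $V=W$, $A=(\psi^m)^*H$, $B=H$ and $\rho=\sigma$. The ratio appearing there is $\delta_k/\delta_{k+m}$, whose lower limit is at most $\lambda_1^{-m}$. So for some $k$ the class $A+\sigma^kM_k-4\sigma^mH$ is big. By (H),
\[
h_{n+m}+\sigma^kh_{n-k}\ge4\sigma^mh_n-O(1).
\]

Put $g_n=\sigma^{-n}h_n$, and call $n$ a \emph{record} if $g_j\le g_n$ for all $j\le n$. There are infinitely many records, and $h_n\to\infty$ along them. At a large record $n$, both $\sigma^kh_{n-k}$ and the bounded term are at most $h_n$. Hence $g_{n+m}\ge2g_n$. It follows that $\max_{j\le n}g_j$ eventually at least doubles every $m$ steps, so $\alpha_\psi(z)\ge2^{1/m}\sigma$.

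It also follows that each large record is followed by another within $m$ steps. By Lemma~\ref{basic}, $g_n$ changes by a bounded factor in $m$ steps. Therefore $\max_{j\le n}g_j=O(g_n)$, which is the second claim.
\end{proof}

We can now compare heights with degrees.

\begin{theorem}\label{transfer}
Suppose that $\alpha_\psi(z)>\mu(\psi)$. Then $h_n\to\infty$. Let $I$ be an infinite set of nonnegative integers, and for $n\in I$ let $P_n\in V(F)$ lie over $z_n$. For every rational map $\xi$ from $V$ to a projective space, the following limits exist and agree:
\[
\lim_{n\in I}\frac{h(\xi(P_n))}{h_n}=\lim_{k\to\infty}\frac{[\xi]\cdot M_k^{e-1}}{M_0\cdot M_k^{e-1}}.
\]
\end{theorem}

\begin{proof}
Choose $\mu(\psi)<\rho<\sigma<\alpha_\psi(z)$. By Lemmas~\ref{basic} and~\ref{growth}, we have $h_n\to\infty$ and $\rho^kh_{n-k}\le c(\rho/\sigma)^kh_n$. The sequence $(P_n)$ is generic in $V$, because a proper closed subset of $V$ does not dominate $W$. The height of $P_n$ attached to $M_k$ is $h_{n-k}-1$.

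Write $s_n$ and $t_k$ for the ratios on the left and on the right. Both sequences are bounded, since $M_0$ is big. Lemma~\ref{siu} with $A=M_0$ and $B=[\xi]$, together with (H), gives
\[
\limsup_{n\in I}s_n\le(t_k+\epsilon)\bigl(1+c(\rho/\sigma)^k\bigr)
\]
for all large $k$. So $\limsup s_n\le\liminf t_k$. Taking instead $A=[\xi]+M_0$ and $B=M_0$ gives
\[
1\le\left(\frac1{t_k+1}+\epsilon\right)\left(\liminf_{n\in I}s_n+1+c(\rho/\sigma)^k\right)
\]
for all large $k$. So $\limsup t_k\le\liminf s_n$.
\end{proof}

Note that the right-hand side depends neither on $I$ nor on the choice of the lifts $P_n$.

\section{Differentiating the orbit}\label{jets}

In this section $(U,\phi,x)$ satisfies the hypotheses of Theorem~\ref{general} with $K=F$. We write $d=\dim U$ and $x_n=\phi^n(x)$. The sequence $(x_n)$ is generic by Lemma~\ref{generic}, so Section~\ref{heights} applies to it.

We begin with two consequences of primitivity. In both, $V\to U$ is a dominant, generically finite morphism of $F$-varieties, and $P_n\in V(F)$ lies over $x_n$ for $n$ in an infinite set $I$.

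\begin{lemma}\label{small}
If $g\in F(V)$ satisfies $h(g(P_n))=o(h(x_n))$ along $I$, then $g\in F$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $f\in F(U)$ with $h(f(x_n))=o(h(x_n))$ as $n\to\infty$ through all integers. This is a field containing $F$, and it is stable under $\phi^{\pm1}$ by Lemma~\ref{basic}. It is algebraically closed in $F(U)$, because the height of a root of a monic polynomial is at most the sum of the heights of the coefficients. It does not contain all the coordinate functions, so its transcendence degree over $F$ is less than $d$. Primitivity gives $E=F$.

Suppose that $g\notin F$. For $a\in\kk$, put $f_a=\Nm_{F(V)/F(U)}(a-g)$. Theorem~\ref{transfer}, applied to $V\to U$, shows that $[g]\cdot M_k^{d-1}=o(\deg_1(\phi^k))$. Take any morphism between normal projective models of $V$ and $U$. The divisor of $f_a$ is the pushforward of the divisor of $a-g$, so the polar divisor of $f_a$ is at most the pushforward of the polar divisor of $g$. By the projection formula,
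\[
[f_a]\cdot\bigl((\phi^{-k})^*H\bigr)^{d-1}\le[g]\cdot M_k^{d-1}.
\]
Theorem~\ref{transfer}, now applied to the identity map of $U$ and to all $n$, gives $f_a\in E=F$. Thus the characteristic polynomial of $g$ over $F(U)$ takes values in $F$ at infinitely many constants, and so has coefficients in $F$. Since $F$ is algebraically closed in $F(V)$, this is a contradiction.
\end{proof}

For $a\in F^\times$, let $\omega(a)$ be the number of $v\in C$ with $v(a)\ne0$.

\begin{lemma}\label{units}
Suppose that $g_0,\dots,g_d\in F(V)^\times$ satisfy $\omega(g_i(P_n))=o(h(x_n))$ along $I$. Then $\prod g_i^{a_i}\in F$ for some nonzero $(a_i)\in\Z^{d+1}$.
\end{lemma}

\begin{proof}
We use the theorem of Brownawell and Masser~\cite{brownawellmasser}. If $u_1,\dots,u_s\in F^\times$ have all their zeros and poles in a finite set $S$, if their sum is zero, and if no proper nonempty subsum is zero, then
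\[
h(u_1:\dots:u_s)\le\binom s2\bigl(|S|+2\operatorname{genus}(C)\bigr).
\]

The $g_i$ are algebraically dependent over $F$. Choose a relation $\sum_{j=1}^sc_jm_j=0$ with $s$ minimal, where $c_j\in F^\times$ and the $m_j$ are monomials in the $g_i$ with distinct exponents. No proper nonempty subsum is the zero function, so none vanishes at $P_n$ for large $n$. The values $c_jm_j(P_n)$ have $o(h(x_n))$ zeros and poles in total. Hence $h((m_1/m_2)(P_n))=o(h(x_n))$, and $m_1/m_2\in F$ by Lemma~\ref{small}.
\end{proof}

Fix $t\in F\setminus\kk$ and let $\partial=d/dt$.

\begin{lemma}\label{derivative}
There is a constant $c$ such that for all $a\in F^\times$,
\[
h(1:a^2:\partial a)\le h(1:a^2)+c\qquad\text{and}\qquad\omega(a)\le h(\partial a/a)+c.
\]
\end{lemma}

\begin{proof}
We have $v(\partial a)=v(da)-v(dt)$, and $v(dt)=0$ for all but finitely many $v$. If $v(a)=0$ then $v(da)\ge0$, and otherwise $v(da)=v(a)-1$. So $v(da)\ge\min\set{0,2v(a)}$, and $da/a$ has a pole wherever $v(a)\ne0$. Sum over $v$.
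\end{proof}

The next proposition constructs the variety on which the derivative of the orbit lives.

\begin{proposition}\label{model}
There is $N\ge1$ such that for each $0\le r<N$ there exist smooth $F$-varieties and morphisms
\[
W\xrightarrow{\ q\ }U_1\xrightarrow{\ p\ }U,
\]
compatible automorphisms $\psi$ of $W$ and $\phi_1$ of $U_1$ covering $\phi^N$, and a point $z\in W(F)$ over $x_r$, with the following properties.
\begin{enumerate}
\item The map $q$ is smooth and surjective, with geometrically irreducible fibers.
\item The map $p$ is \'etale, and $U_1$ is open in the normalization $\widetilde U$ of $U$ in $F(U_1)$. Every prime divisor of $\widetilde U$ lying over a non-periodic prime divisor of $U$ meets $U_1$.
\item The orbit $z_n=\psi^n(z)$ is generic, its heights satisfy $1+h(z_n)\asymp1+h(x_{Nn+r})$, and $\alpha_\psi(z)>\mu(\psi)$.
\item There is a derivation $g\mapsto g'$ from $F(U_1)$ to $F(W)$, extending $\partial$, such that $(g\circ\phi_1)'=g'\circ\psi$ and $g'(z_n)=\partial\bigl(g(q(z_n))\bigr)$ for large $n$. If $g$ is regular on an open set $O\subseteq U_1$, then $g'$ is regular on $q^{-1}(O)$.
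\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau U\to U$ be the first prolongation of $U$ with respect to $\partial$. Over an affine chart whose ideal is generated by polynomials $f_i(X)$, it is given by the equations
\[
f_i(X)=0,\qquad f_i^\partial(X)+\sum_j\frac{\partial f_i}{\partial X_j}(X)\,X_j'=0,
\]
where $f_i^\partial$ is obtained by applying $\partial$ to the coefficients. It is a torsor under the tangent bundle. The rule $X_j\mapsto X_j'$ defines a derivation $g\mapsto g'$ from functions on $U$ to functions on $\tau U$. Each $y\in U(F)$ has a lift $\nabla y=(y,\partial y)$ with $g'(\nabla y)=\partial(g(y))$. By the chain rule, $\phi$ lifts to an automorphism $\Phi$ of $\tau U$ which is affine-linear on fibers, with $\Phi\circ\nabla=\nabla\circ\phi$ and $(g\circ\phi)'=g'\circ\Phi$.

Apply Lemma~\ref{generic} to $\Phi$ and $\nabla x$ to obtain $N$ and $Z=Z_r$. The variety $Z$ dominates $U$. Put $\psi=\Phi^N|_Z$ and $z=\nabla x_r$. The algebraic closure of $F(U)$ in $F(Z)$ is a finite extension stable under $\psi$. Let $\widetilde U$ be the normalization of $U$ in this field, and $\phi_1$ the induced automorphism. The smooth locus of $Z$ maps to $\widetilde U$ with geometrically irreducible generic fiber. Let $Z^\circ$ be the open set on which this map is smooth.

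Consider the points of $\widetilde U$ at which $\widetilde U\to U$ is \'etale and over which the fiber of $Z^\circ$ is nonempty and geometrically irreducible. They form a constructible set containing the generic point. Let $U_1$ be its interior, and let $W\subseteq Z^\circ$ be the preimage of $U_1$. Both are invariant, so $W$ contains the dense orbit of $z$. The divisorial components of $\widetilde U\setminus U_1$ are permuted by $\phi_1$, so they lie over periodic divisors of $U$. This proves (1) and (2).

Derivations extend uniquely along \'etale maps. The two identities in (4) hold on $F(U)$, and each is an equality of derivations (the second with values in sequences modulo those that are eventually zero). So they hold on $F(U_1)$. This proves (4).

If $g_1,\dots,g_s$ generate $F(U)$ over $F$, then the $g_i$ and $g_i'$ generate $F(W)$. The comparison of heights in (3) therefore follows from (H) and Lemma~\ref{derivative}. With Lemma~\ref{basic} it gives $\alpha_\psi(z)=\alpha_\phi(x)^N$. The iterates of $\psi$ act between fibers of $Z\to U$ by restrictions of affine-linear maps, so the relative dynamical degrees equal $1$. By~\eqref{product},
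\[
\lambda_1(\psi)=\lambda_1(\phi)^N,\qquad\lambda_2(\psi)\le\max\set{\lambda_1(\phi),\lambda_2(\phi)}^N.
\]
Hence $\mu(\psi)\le\mu(\phi)^N<\alpha_\psi(z)$.
\end{proof}

Fix $r$, and use the notation of Section~\ref{heights} for $(W,\psi,z)$. The degree of a divisor on $W$ means the degree of its closure in $\overline W$. We now show that a non-periodic divisor is transverse to the derivation, and that its preimages grow at the largest possible rate.

\begin{proposition}\label{transverse}
Let $B\subset U_1$ be a prime divisor that is not $\phi_1$-periodic, let $b$ be a local equation for $B$ at its generic point, and put $D=q^{-1}(B)$. Then:
\begin{enumerate}
\item $b'$ does not vanish identically on $D$;
\item $\limsup_k\deg(\psi^{-k}(D))/\delta_k>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{model}(1), $D$ is a prime divisor along which $b$ vanishes to order one.

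The divisors $B_j=\phi_1^{-j}(B)$, $j\ge0$, are distinct, and they are all defined over one finitely generated field. The Picard group of a smooth variety over such a field is finitely generated~\cite[Chapter 2, \S7]{lang}. So there are $g_0,\dots,g_d\in F(U_1)^\times$ whose divisors on $U_1$ are linearly independent and supported on the $B_j$. No nontrivial monomial in them lies in $F$. Assuming that (1) or (2) fails, we will show that each $g=g_i$ satisfies
\begin{equation}\label{fewzeros}
\omega\bigl(g(q(z_n))\bigr)=o(h_n).
\end{equation}
This contradicts Lemma~\ref{units} for $V=U_1$.

Put $\ell=g'/g$, so that $\ell\circ\psi^k=(g\circ\phi_1^k)'/(g\circ\phi_1^k)$. We bound the polar divisor of this function on $\overline W$.

On $W$ it has at most simple poles, and only along the divisors $\psi^{-j-k}(D)$ for which $B_j$ occurs in the divisor of $g$. Along such a divisor, it differs from an integer multiple of $(b'/b)\circ\psi^{j+k}$ by a regular function. If (1) fails, it therefore has no poles on $W$. If (2) fails, its poles on $W$ have total degree $o(\delta_k)$.

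Next let $E$ be one of the finitely many prime divisors in $\overline W\setminus W$, with local ring $\cO_E$ and uniformizer $s$. Extend the derivation from $F(U_1)$ to a derivation of $F(W)$. It preserves $F$, and $\cO_E$ is a localization of a finitely generated $F$-algebra. So it maps $\cO_E$ into $s^{-c}\cO_E$ for some $c\ge0$. Writing a function as a unit times a power of $s$, we see that every logarithmic derivative has a pole of order at most $c+1$ along $E$. This bound does not depend on $k$.

The polar divisor of $\ell\circ\psi^k$ thus has degree $o(\delta_k)$. That degree equals $[\ell]\cdot((\psi^{-k})^*H)^{e-1}$, so Theorem~\ref{transfer} gives $h(\ell(z_n))=o(h_n)$. Now~\eqref{fewzeros} follows from Proposition~\ref{model}(4) and Lemma~\ref{derivative}.
\end{proof}

\section{Lifting the orbit to a cover}\label{covers}

We first show that a cover to which the orbit lifts infinitely often has very little ramification.

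\begin{proposition}\label{unramified}
Let $(U,\phi,x)$ be as in Section~\ref{jets}, and let $Y\to U$ be a dominant, generically finite morphism of $F$-varieties. If infinitely many $x_n$ lift to $Y(F)$, then $F(Y)/F(U)$ is unramified over every non-periodic prime divisor of $U$.
\end{proposition}

\begin{proof}
Choose $r$ in Proposition~\ref{model} so that infinitely many $x_{Nn+r}$ lift. Some irreducible component $Y_1$ of $Y\times_UU_1$ then has $F$-points over infinitely many $q(z_n)$. Since the $q(z_n)$ are generic, $Y_1$ dominates $U_1$, and these points are generic in $Y_1$. In particular, $Y_1$ is geometrically integral. Discarding finitely many points, we may replace $Y_1$ by the normalization of $U_1$ in $F(Y_1)$.

Put $V=W\times_{U_1}Y_1$. It is finite over $W$, and smooth over $Y_1$ with geometrically irreducible fibers, so it is a normal variety. It has points $P_n\in V(F)$ over $z_n$ for $n$ in an infinite set $I$. The derivation of Proposition~\ref{model}(4) extends uniquely to a derivation $F(Y_1)\to F(V)$. By uniqueness, each $u\in F(Y_1)$ satisfies
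\begin{equation}\label{evaluate}
u'(P_n)=\partial(u(P_n))\qquad\text{for large }n\in I.
\end{equation}

Suppose that $F(Y)/F(U)$ ramifies over a non-periodic prime divisor. By Proposition~\ref{model}(2), $F(U_1)/F(U)$ is unramified there. So there is a prime divisor $R\subset Y_1$ with ramification index $m\ge2$ over a non-periodic prime divisor $B\subset U_1$. Let $b$ and $D$ be as in Proposition~\ref{transverse}, and let $u$ be a uniformizer at $R$. The preimage $\widetilde R\subset V$ of $R$ is a prime divisor over $D$, and $u$ is a uniformizer there too.

We claim that $u'$ has a pole along $\widetilde R$. The module $\Omega_{\cO_R/\cO_B}$ is generated by $du$, since the residue extension is separable. Also, the derivation maps $\cO_B$ into $\cO_{\widetilde R}$. So if $u'$ were in $\cO_{\widetilde R}$, the derivation would map all of $\cO_R$ into $\cO_{\widetilde R}$. Writing $b=u^mw$ with $w\in\cO_R^\times$, we would find that
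\[
b'=mu^{m-1}u'w+u^mw'
\]
vanishes on $\widetilde R$, and hence on $D$. This contradicts Proposition~\ref{transverse}(1), and the claim follows.

Now compare the rational maps $\xi=(1:u^2:u')$ and $\eta=(1:u^2)$ on $V$. By~\eqref{evaluate} and Lemma~\ref{derivative}, the difference $h(\xi(P_n))-h(\eta(P_n))$ is bounded. Theorem~\ref{transfer} gives
\[
([\xi]-[\eta])\cdot M_k^{e-1}=o(\delta_k).
\]
For each $k$, take a normal projective model of $V$ on which $[\xi]$, $[\eta]$ and $M_k$ are defined and on which $\widetilde R$ appears as a divisor. There $[\xi]-[\eta]$ is represented by the divisor whose coefficient at a prime divisor with valuation $\nu$ is
\[
\min\set{0,2\nu(u)}-\min\set{0,2\nu(u),\nu(u')}.
\]
This divisor is effective, and by the claim it contains $\widetilde R$. As $M_k$ is nef,
\[
([\xi]-[\eta])\cdot M_k^{e-1}\ge\widetilde R\cdot M_k^{e-1}\ge\deg(\psi^{-k}(D)).
\]
Hence $\deg(\psi^{-k}(D))=o(\delta_k)$, contrary to Proposition~\ref{transverse}(2).
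\end{proof}

We return to the field $K$ and prove the main results.

\thmgeneral*

\begin{proof}
The set $A_\phi(x,Y)$ is the union of the corresponding sets for the reduced irreducible components of $Y$. So we may assume that $Y$ is integral and that $A_\phi(x,Y)$ is infinite. The orbit is generic by Lemma~\ref{generic}. Hence $\pi$ is dominant, the lifts of the orbit are generic in $Y$, and $Y$ is geometrically integral.

Proposition~\ref{unramified}, applied over $F$ to a dense affine open subset of $Y$, shows that every branch divisor of $K(Y)/K(U)$ on $U$ is periodic. Remove the orbits of these divisors to obtain a $\phi$-invariant dense open set $U'$. It contains every $x_n$, because the orbit is dense. By purity of the branch locus, the normalization $Y'$ of $U'$ in $K(Y)$ is finite \'etale over $U'$.

Spread out $U'$, $\phi$ and $Y'$ to a connected smooth scheme $\mathcal U$ with an automorphism and a finite \'etale cover $\mathcal Y$. We take $\mathcal U$ of finite type over $\kk$ if $K=F$, and of finite type over $\Z$ if $K$ is finitely generated. In both cases $\mathcal U$ has only finitely many \'etale covers of each degree, up to isomorphism. In the first case this holds because its fundamental group is topologically finitely generated. In the second it is the Hermite--Minkowski theorem for arithmetic schemes~\cite{haradahiranouchi}.

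Pullback by $\phi$ permutes these isomorphism classes. So $(\phi^N)^*\mathcal Y\cong\mathcal Y$ for some $N\ge1$, which means that $\phi^N$ lifts to a $K$-automorphism of $Y'$. This proves (2).

It follows that $x_n$ lifts to $Y'(K)$ if and only if $x_{n+N}$ does. The schemes $Y$ and $Y'$ are isomorphic over a dense open subset of $U$, and that subset contains all but finitely many $x_n$. So $A_\phi(x,Y)$ differs from a union of residue classes modulo $N$ by a finite set, which proves (1).
\end{proof}

\thmmain*

\begin{proof}
We check the hypotheses of Theorem~\ref{general}. Suppose that $\phi$ covered a map $\chi$ through a rational fibration $q$ whose base and fibers have positive dimension. Then~\eqref{product} would give
\[
\lambda_2(\phi)\ge\lambda_1(\chi)\,\lambda_1(\phi|q)\ge\max\set{\lambda_1(\chi),\lambda_1(\phi|q)}=\lambda_1(\phi).
\]
So $\phi$ is primitive. Next, $\lambda_1(\phi)>\lambda_2(\phi)\ge1$, so $\mu(\phi)=1$. The orbit is generic by Lemma~\ref{generic}, and Lemma~\ref{growth} with $\sigma=1$ gives $\alpha_\phi(x)>1$.
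\end{proof}

\section{Applications to Galois groups}\label{galois}

\thmgalois*

\begin{proof}
The normalization of $U$ in $L$ is \'etale over $x_n$ for large $n$. Suppose that a subgroup $G'\subseteq G$ is a decomposition group over $x_n$ for infinitely many $n$. These $x_n$, with finitely many exceptions, lift to $K$-points of the normalization of $U$ in $L^{G'}$. By conclusion (2) of Theorems~\ref{main} and~\ref{general}, the extension $L^{G'}/K(U)$ is unramified over a $\phi$-invariant dense open set. Every non-periodic prime divisor meets that open set, so all inertia groups over such divisors lie in $G'$. Thus $G^0\subseteq G'$. As $G$ has finitely many subgroups, the theorem follows.
\end{proof}

\coruniversal*

\begin{proof}
Affine space is geometrically simply connected in characteristic zero. If $\A^d$ had a periodic prime divisor, the equation $Q$ of its orbit would satisfy $Q\circ\phi=cQ$ with $c\in K^\times$, contradicting primitivity. So $\A^d$ falls under the general case.

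Let $L$ be the splitting field of $P$ over $K(U)$, with group $G$. Since no prime divisor is periodic, $L^{G^0}$ is unramified in codimension one over $U$, and so defines an \'etale cover by purity. Hence $L^{G^0}=K'(U)$ for a finite Galois extension $K'/K$. A decomposition group over a $K$-point surjects onto $\Gal(K'/K)=G/G^0$. By Theorem~\ref{galoisthm}, the decomposition group over $x_n$ is therefore all of $G$ for large $n$. For large $n$ the polynomial $P(x_n,T)$ is also defined, separable and of the same degree as $P$. So its Galois group is $G$, acting transitively on the roots.

A H\'enon map has $\lambda_1\ge2$ and $\lambda_2=1$. It is primitive, so it has no periodic curves in $\A^2$, and every infinite orbit is dense. Theorem~\ref{main} therefore applies to each orbit of unbounded height.
\end{proof}

Apart from minor changes, Theorem~\ref{transfer} and its proof are valid over number fields. What is missing there is a substitute for Lemma~\ref{derivative}.

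\begin{question}
Does Theorem~\ref{main} hold over a number field, with the usual Weil height?
\end{question}

\end{document}
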